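# The homology of the universal ordinary distribution under an arbitrary subgroup of the Galois group

Claude

*Autonomous unpublished manuscript*

# Contents

1. Introduction
2. Preliminaries
3. The lattice $U$ and the complex $L$
4. The homology of an arbitrary subgroup
5. Ray class fields

**Notation** Throughout, $\ell$ is a prime number. If $B$ is a finite abelian group, $B_\ell$ is its Sylow $\ell$-subgroup, $B[\ell]$ is its $\ell$-torsion, and $s(B)$ is the sum of its elements in the group ring. If $X$ is a chain complex, $X[j]$ is its shift up by $j$ degrees and $X/\ell:=X\otimes\mathbf F_\ell$. Group homology with coefficients in a complex means hyperhomology, and $\dim H_*$ means total dimension.

# 1 Introduction

Let $k$ be $\mathbf Q$, or a global function field with a chosen infinite place and sign function. Let $A$ be its ring of integers and $f$ a nonzero ideal. The *universal ordinary distribution* $U(f)$ is generated by the homothety classes of $f$-torsion translates of $A$-lattices, subject to the distribution relations; see Anderson [1]. It is a module over the narrow ray class group $G_f$. It is isomorphic to the lattice $U'(f)\subset\mathbf Q[G_f]$ of Iwasawa and Sinnott, which governs the indices of cyclotomic units and Stickelberger ideals.

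The homology of $U(f)$ has been studied for two subgroups of $G_f$. The first is the sign group $G_\infty$. Sinnott [9] and Kubert [5] treated $k=\mathbf Q$. For function fields, Anderson [1, Theorem 5.2.1] proved a conjecture of Yin [11]: if $f$ has $r\geq1$ prime divisors and $k$ has $w$ roots of unity, then

$$\hat H_n(G_\infty,U(f))\cong(\mathbf Z/w)[G_f/G_\infty D]^{2^{r-1}}\tag{1}$$

for all $n$, where $D$ is generated by the decomposition groups of the primes dividing $f$. The second subgroup is $G_f$ itself. Ouyang [6] treated odd squarefree levels over $\mathbf Q$, and then more general distributions on direct products of cyclic groups [8].

This paper deals with all subgroups $H\subseteq G_f$. Fix $\ell$. Let $S$ be the set of primes whose inertia group $T_p$ has order divisible by $\ell$. Put $r:=|S|$ and $T:=\prod_{p\in S}T_p$. For $I\subseteq S$, let $D_I$ be generated by the decomposition groups of the primes in $I$.

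The Tate homology has no $\ell$-part unless $\ell$ divides $|H\cap T|$, so assume that it does. Let $P\subseteq S$ be the smallest set with $(H\cap T)[\ell]\subseteq\prod_{p\in P}T_p$. Put $Q:=S\setminus P$ and $e:=[G_f:HD_S]$. We call $H$ *saturated* if $HD_P=HD_S$. Both $G_\infty$ in (1) and $G_f$ are saturated, simply because $Q$ is empty for them.

For every $H$ we prove (Theorem 4.2.1) that

$$\lim_{n\to\infty}\frac{\dim H_n(H,U(f)/\ell)}{\dim H_n(H\cap T,\mathbf F_\ell)}\ \geq\ e\,2^{|P|}\prod_{q\in Q}\left(3-2^{1-d_q}\right)\ \geq\ e\,2^r,\tag{2}$$

where $d_q$ is the rank of $(T_q)_\ell$. For odd $\ell$, the first inequality is an equality if and only if $H$ is saturated. For $\ell=2$ there is an equally explicit criterion. For cyclic $H$, the ratio in (2) is constant for $n\geq 1$. Thus the rank predicted by Yin is a lower bound for every subgroup, and we determine exactly which subgroups attain it.

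Suppose that $H$ is cyclic and saturated, and that $d_q=1$ for $q\in Q$. The last condition is automatic when $\ell$ is tame. We then obtain the full Galois-module structure (Theorem 4.3.1):

$$\hat H_n(H,U(f))\otimes\mathbf Z_\ell\cong\bigoplus_{I\subseteq Q}(\mathbf Z/w_I)[G_f/HD_S]^{2^{|P|-1}}.\tag{3}$$

Here $w_I$ is the least of the orders of $(H\cap T)_\ell$ and the groups $(T_q)_\ell$, $q\in I$. Anderson's theorem is the case $H=G_\infty$. For odd $\ell$, saturation is also necessary for (3). For an unsaturated cyclic group we give an exact formula in terms of the Koszul homology of a distribution of lower level (Proposition 3.5.1).

One would like the lower bound to hold for every abelian extension of every global field. In that generality there are relations among the inertia groups. The universal distribution, introduced in this setting by Yin [12], can then have torsion, as Belliard and Oukhaba [2] showed. So Anderson's complex and Sinnott's lattice must be considered separately, and we settle the question for both.

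For the complex, the bound $e\,2^r$ always holds, with $r$ replaced by the least number of inertia groups needed to generate a group containing $T[\ell]$ (Theorem 4.1.2). For the lattice this bound is false. We compute the homology of a complex conjugation on $U'(f)$ for every real quadratic field of odd discriminant with a unit of norm $-1$, at a cofinal set of odd levels (§5.3). It is a free module as in (1), but its rank is $2^{r-2}$ plus an explicit correction. We know of no earlier computation of this kind over a field with infinitely many units.

The complex that we use is due to Anderson, in the form given to it by Ouyang [6], [7], [8]. The device of discarding its free terms comes from [1]. Ouyang [6] observed that, for the full Galois group, the Frobenius part of the differential vanishes on the first page of a spectral sequence. Our main step is to enlarge $H$ by a free abelian group until the Frobenius elements can be removed from the complex itself. Each added generator at most doubles the homology, and this gives both the bounds and the cases of equality. In §4.1 we also use the shifted cyclic subgroups of Carlson's theory of rank varieties [4]. For standard homological facts see [3].

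Two limitations should be stated. For a general noncyclic $H$ we determine only the leading term of the homology. For number fields our results on the lattice, unlike those on the complex, do not cover all levels.

# 2 Preliminaries

In this section $G$ is a finite abelian group and $X$ is a bounded complex of finitely generated $\mathbf Z_\ell[G]$-modules.

## 2.1 Koszul complexes

For a sequence $\mathbf g=(g_1,\dots,g_N)$ in $G$, let $\mathcal K(\mathbf g;X)$ be the Koszul complex of $X$ on $1-g_1,\dots,1-g_N$. It computes $H_*(\mathbf Z^N,X)$. Each $g_i$ acts on it by a map homotopic to the identity. Appending an element $g$ to $\mathbf g$ replaces the complex by the mapping cone of $1-g$. If $\ell X=0$ and $\mathbf g$ generates $B$, put

$$\kappa_B(X):=2^{-N}\dim H_*(\mathcal K(\mathbf g;X)).$$

**Proposition 2.1.1** *Suppose that $\ell X=0$.*

*(I) The number $\kappa_B(X)$ does not depend on the generators of $B$.*

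*(II) If $B\subseteq B'$, then $\kappa_B(X)\geq\kappa_{B'}(X)$. Equality forces $B'$ to act trivially on $H_*(\mathcal K(\mathbf g;X))$. Equality holds if $B'=BE$ with $E$ acting trivially on $X$.*

*(III) For any subgroup $C$, one has $\kappa_B(\mathbf F_\ell[G/C])=[G:BC]$.*

*(IV) If $B$ is an $\ell$-group of rank $d\geq1$, then $\kappa_B(\mathbf F_\ell[B]/s(B))=2-2^{1-d}$.*

**Proof** Let the Koszul homology have dimension $b$, and let $1-g$ have rank $c$ on it. The homology of the cone has dimension $2(b-c)$. This gives (I) and (II).

For (III), there are $[G:BC]$ orbits of $\mathbf Z^N$ on $G/C$, and each stabilizer is isomorphic to $\mathbf Z^N$. Apply Shapiro's lemma.

For (IV), take $\mathbf g$ to be a basis of $B$. The map $\mathbf F_\ell\to\mathbf F_\ell[B]$, $1\mapsto s(B)$, induces a map of rank one between Koszul homology spaces of dimension $2^d$. This is immediate for $d=1$, and follows in general from the Künneth formula. The Koszul homology of the cokernel therefore has dimension $2^{d+1}-2$. ◇

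**Proposition 2.1.2** *Let $B=\prod_{q\in I}B_q$ be a nonempty product of nontrivial cyclic $\ell$-groups. Put $t:=\min|B_q|$ and $\mathcal N:=\bigotimes_q\mathbf Z_\ell[B_q]/s(B_q)$. If $\mathbf g=(g_1,\dots,g_N)$ generates $B$, then*

$$\mathcal K(\mathbf g;\mathcal N)\cong\bigoplus_j(\mathbf Z/t)[j]^{\binom{N-1}{j}}$$

*in the derived category of $\mathbf Z_\ell[B]$-modules, with trivial action on the right.*

**Proof** Let $b_q$ generate $B_q$. The ring $\mathbf Z_\ell[B]$ is local, and the $1-b_q$ minimally generate its augmentation ideal. Hence the Koszul complex on the $1-g_i$ is isomorphic to the one on the $1-b_q$ and $N-|I|$ zeros. On $\mathbf Z_\ell[B_q]/s(B_q)$ the element $1-b_q$ is injective, and its cokernel is the trivial module $\mathbf Z/|B_q|$. Finally, $\mathbf Z/t\otimes^{\mathbf L}\mathbf Z/t'\cong\mathbf Z/t\oplus(\mathbf Z/t)[1]$ when $t$ divides $t'$. ◇

## 2.2 Homology of finite abelian groups

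**Proposition 2.2.1** *Let $H\subseteq G$ be an $\ell$-group of rank $\rho\geq1$. Suppose that $\ell X=0$ and that $H[\ell]$ acts trivially on $X$. Then*

$$\dim H_n(H,X)=\kappa_H(X)\binom{n+\rho-1}{\rho-1}+O(n^{\rho-2}).$$

**Proof** Let $\mathbf h$ be a basis of $H$, and use the tensor product of the periodic resolutions of the groups $\langle h_i\rangle$. Each norm element $s(\langle h_i\rangle)$ kills $X$. So $H_*(H,X)$ has Poincaré series $b(x)/(1-x^2)^\rho$, where $b(x)$ is the Poincaré polynomial of $H_*(\mathcal K(\mathbf h;X))$. We have $b(1)=2^\rho\kappa_H(X)$. We also have $b(-1)=0$, because a Koszul complex has Euler characteristic zero. The estimate follows by partial fractions. ◇

For cyclic $H$ the Tate groups $\hat H_n(H,X)$ are finite, have period 2, and agree with $H_n(H,X)$ for large $n$.

**Proposition 2.2.2** *Let $H\subseteq G$ be cyclic and let $g\in G$. The order of $\hat H_n(H,\mathcal K(g;X))$ is independent of $n$ and is at most $|\hat H_0(H,X)|\cdot|\hat H_1(H,X)|$.*

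**Proof** This group is an extension of the kernel of $1-g$ on $\hat H_{n-1}(H,X)$ by the cokernel of $1-g$ on $\hat H_n(H,X)$. The kernel and cokernel of an endomorphism of a finite group have the same order. ◇

# 3 The lattice $U$ and the complex $L$

## 3.1 The data $(G,S,T_p,\sigma_p)$

A *datum* consists of the following.

- A finite abelian group $G$.
- A finite linearly ordered set $S$, whose elements we call primes.
- For each $p\in S$, a subgroup $T_p\subseteq G$ and an element $\sigma_p\in G$.

For $I\subseteq S$, let $T_I$ be generated by the $T_p$ with $p\in I$. Let $D_I$ be generated by $T_I$ and the $\sigma_p$ with $p\in I$. Put $T:=T_S$. We call the datum *independent* if $T_\ell$ is the direct product of the groups $(T_p)_\ell$. A datum on $G$ induces a datum on each quotient of $G$.

A finite abelian extension of global fields, together with a finite set of nonarchimedean places, gives a datum. Here $T_p$ is the inertia group and $\sigma_p^{-1}$ is a Frobenius element.

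## 3.2 The lattice $U$

Put $R:=\mathbf Z_\ell[G]$ and $\pi_p:=s(T_p)/|T_p|$. Following Sinnott [10], let $U\subset\mathbf Q_\ell[G]$ be the $R$-module generated by the elements

$$x_I:=s(T_I)\prod_{p\in S\setminus I}(1-\sigma_p\pi_p)\qquad(I\subseteq S).$$

A character $\chi$ of $G$ does not vanish on $x_I$ when $I=\{p:\chi(T_p)=1\}$. Hence $U$ spans $\mathbf Q_\ell[G]$.

Deleting a prime $q$ with $\ell\nmid|T_q|$ does not change $U$. Indeed, the presence of $q$ replaces each generator $x$ by $(1-\sigma_q\pi_q)x$ and a unit multiple of $\pi_qx$, and $\pi_q\in R$.

## 3.3 The complex $L$

Put

$$L_n:=\bigoplus_{I'\subseteq I\subseteq S,\ |I'|=n}R^{T_I}\,[I,I'],$$

where $[I,I']$ is a formal symbol. Note that $R^{T_I}=Rs(T_I)\cong\mathbf Z_\ell[G/T_I]$. For $p\in I'$ put

$$\iota_p(x[I,I']):=\pm x[I\setminus p,I'\setminus p],\qquad\theta_p(x[I,I']):=\pm x[I,I'\setminus p],$$

with the sign $(-1)^{|\{q\in I':q<p\}|}$. Both operators are zero if $p\notin I'$. All these operators anticommute, and a product of two with the same index vanishes. So

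$$\partial:=\sum_{p\in S}\bigl(\iota_p-(1-\sigma_p)\theta_p\bigr)$$

makes $L$ a complex of $R$-modules. The rule $x[I,\emptyset]\mapsto x\prod_{p\notin I}(1-\sigma_p\pi_p)$ defines a surjection $H_0(L)\to U$.

If $D_S\subseteq G'\subseteq G$, then $L$ and $U$ are induced from the corresponding objects for $G'$.

For an independent datum and $M\subseteq S$, put

$$\mathcal N_M:=\bigotimes_{q\in M}\mathbf Z_\ell[(T_q)_\ell]/s((T_q)_\ell).$$

This is a $T_\ell$-module on which the factors outside $M$ act trivially. The next result is essentially known [2], [6], [8].

**Proposition 3.3.1** *For an independent datum, $L\to U$ is a quasi-isomorphism.*

**Proof** Filter $L$ by $|I\setminus I'|$. The graded complex has differential $\sum\iota_p$. It is the direct sum over $M\subseteq S$ of the complexes $\mathcal C_M$ formed by the terms with $I\setminus I'=S\setminus M$. If $G$ is an $\ell$-group, then

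$$\mathcal C_M=\operatorname{Ind}_T^G\bigotimes_{q\in M}\Bigl(\mathbf Z_\ell\xrightarrow{s(T_q)}\mathbf Z_\ell[T_q]\Bigr),\tag{4}$$

which resolves the torsion-free module $\operatorname{Ind}_T^G\mathcal N_M$.

In general, make an unramified extension of scalars and decompose by the characters $\psi$ of the prime-to-$\ell$ part of $G$. Each nonzero component of $\mathcal C_M$ has the form (4) for the Sylow subgroups, except that the source of the $q$th arrow is omitted when $\psi$ is nontrivial on $T_q$.

Thus $L$ is acyclic in positive degree and $H_0(L)$ is torsion-free. Its rank is the Euler characteristic of $L$. This is $|G|$, since the terms with a given $I\neq\emptyset$ cancel. Hence $H_0(L)\to U$ is bijective. ◇

## 3.4 Removing the Frobenius elements

Let $\Gamma$ be an abelian group with a homomorphism to $G$. Let $W$ be a free resolution of $\mathbf Z$ over $\mathbf Z[\Gamma]$.

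**Proposition 3.4.1** *Multiplying the $\sigma_p$ by elements in the image of $\Gamma$ changes $W\otimes_\Gamma L$ only by a $G$-equivariant isomorphism, which is the identity in degree $0$.*

**Proof** It suffices to replace one $\sigma_p$ by $\sigma_p\gamma$. The total differential $d$ then becomes $d':=d-\sigma_p(1-\gamma)\theta_p$.

Choose a $\Gamma$-linear null-homotopy $\eta$ of $1-\gamma$ on $W$. With the usual signs on the tensor product, $d\eta+\eta d=1-\gamma$, and $\theta_p$ anticommutes with $d$ and $\eta$. Put $\Phi:=1+\sigma_p\eta\theta_p$. It has inverse $1-\sigma_p\eta\theta_p$, and

$$d\Phi-\Phi d=\sigma_p(1-\gamma)\theta_p,\qquad\theta_p\Phi=\theta_p.$$

Therefore $d'\Phi=\Phi d$. ◇

**Proposition 3.4.2** *Suppose that the datum is independent and that $\Gamma\to G$ is onto. Let $\Gamma_0$ be the inverse image of $T_\ell$ under $\Gamma\to G\to G_\ell$. There is a $T_\ell$-equivariant quasi-isomorphism*

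$$W\otimes_\Gamma L\longrightarrow\bigoplus_{M\subseteq S}W\otimes_{\Gamma_0}\mathcal N_M.$$

*It remains a quasi-isomorphism modulo $\ell$. In degree $0$ it takes $y\otimes s(T_{S\setminus M})[S\setminus M,\emptyset]$ to a unit multiple of $y\otimes1$ in the summand indexed by $M$.*

**Proof** The group $G$ acts trivially on $H_*(\Gamma,L)$. So we may take coinvariants under its prime-to-$\ell$ part and assume that $G=G_\ell$. By Proposition 3.4.1 we may assume that every $\sigma_p=1$. Then $L=\bigoplus\mathcal C_M$. Now use (4) and the equality of $\Gamma$-modules $\operatorname{Ind}_T^G\mathcal N_M=\operatorname{Ind}_{\Gamma_0}^\Gamma\mathcal N_M$. All the complexes involved are $\mathbf Z_\ell$-free, so the result can be reduced modulo $\ell$. ◇

## 3.5 The quotient $L\langle Z\rangle$

Let $Z\subseteq T[\ell]$ be a nontrivial subgroup. The terms of $L$ with $Z\not\subseteq T_I$ form a subcomplex. Let $L\langle Z\rangle$ be the quotient.

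For an independent datum there is a smallest $P\subseteq S$ with $Z\subseteq T_P$. We call it the *support* of $Z$, and put $Q:=S\setminus P$. Let $L^Q$ and $U^Q$ be the complex and lattice of the datum induced on $G/T_P$, with set of primes $Q$. That datum is again independent. Write $\sigma_P:=(\sigma_p)_{p\in P}$.

**Proposition 3.5.1** *Suppose that the datum is independent.*

*(I) One has $L\langle Z\rangle\cong\mathcal K(\sigma_P;L^Q)$.*

*(II) If $H$ is cyclic and $H[\ell]=Z$, there is an isomorphism of $G$-modules*

$$\hat H_*(H,U)\cong\hat H_*(H,\mathcal K(\sigma_P;U^Q)).$$

**Proof** The surviving terms are those with $I\supseteq P$, and $\iota_p$ vanishes on the quotient for $p\in P$. This proves (I). In (II), each discarded term has $H\cap T_I$ of order prime to $\ell$, so it is projective over $\mathbf Z_\ell[H]$. Apply Proposition 3.3.1 to $L$ and to $L^Q$. ◇

# 4 The homology of an arbitrary subgroup

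Let $H\subseteq G$ and put $Z:=(H\cap T)[\ell]$. If $Z$ is trivial, every term of $L$ is projective over $\mathbf Z_\ell[H]$, and the Tate homology vanishes. We assume from now on that $Z$ has rank $\rho\geq1$.

## 4.1 Arbitrary data

We call $H$ *reduced* if it is an $\ell$-group and $H[\ell]=Z$.

**Lemma 4.1.1** *There is a subgroup $H''\subseteq H$ such that $H/H''$ is reduced for the datum induced on $G/H''$. Passing to this quotient does not change $H_*(H,L)$, $H_*(H,L/\ell)$, or the groups $(T_I)_\ell$, $(H\cap T)_\ell$ and $G/HD_I$.*

**Proof** Choose a basis of $H[\ell]$ adapted both to $Z$ and to the flag of subspaces $H[\ell]\cap H^{\ell^i}$. Extracting from each basis element a root of the largest possible $\ell$-power order gives a basis of $H_\ell$. Hence $H=H'\times H''$, with $H'$ an $\ell$-group and $H'[\ell]=Z$.

The group $H''\cap T$ has order prime to $\ell$, so the terms of $L$ are projective over $\mathbf Z_\ell[H'']$. Thus $H_*(H,L)=H_*(H',L_{H''})$, and likewise modulo $\ell$. The norm identifies $L_{H''}$ with $L^{H''}$, which is the complex of the quotient datum. The assertions about the groups hold because $H''\subseteq H$ and $H''\cap T_\ell=1$. ◇

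**Theorem 4.1.2** *For every datum and every $H$ as above, there is a number $\mu(H)$ such that*

$$\dim H_n(H,L/\ell)=\mu(H)\binom{n+\rho-1}{\rho-1}+O(n^{\rho-2}).$$

*(I) If $H$ is reduced, then $\mu(H)=\kappa_H(L\langle Z\rangle/\ell)$.*

*(II) If $I_0\subseteq S$ is minimal subject to $T[\ell]\subseteq T_{I_0}$, then $\mu(H)\geq[G:HD_{I_0}]\,2^{|I_0|}$.*

**Proof** By Lemma 4.1.1 we may assume that $H$ is reduced. If $Z\not\subseteq T_I$, then $H\cap T_I$ has rank less than $\rho$. By Shapiro's lemma, $\dim H_n(H,\mathbf F_\ell[G/T_I])=O(n^{\rho-2})$ in that case. So we may replace $L$ by $L\langle Z\rangle$, and Proposition 2.2.1 gives the estimate and (I).

For (II), let $\mathbf F$ be an algebraic closure of $\mathbf F_\ell$, and let $\mathbf h$ be a basis of $H$. Choose a basis $z_1,\dots,z_m$ of $T[\ell]$ whose first $\rho$ members span $Z$. For $a\in\mathbf F^m$ put $y_a:=\sum a_i(z_i-1)$, so that $y_a^\ell=0$.

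For $b\in\mathbf F^{S\setminus I_0}$, let $X_b$ be the complex $\mathcal K(\mathbf h;L\otimes\mathbf F)$ with $1-\sigma_p$ replaced by $1-\sigma_p+b_p$. Here $b_p:=0$ for $p\in I_0$. Let $\phi(a,b)$ be the dimension of the degree $0$ homology of the total complex of

$$\cdots\to X_b\xrightarrow{y_a}X_b\xrightarrow{y_a^{\ell-1}}X_b\xrightarrow{y_a}X_b\to\cdots.$$

The differentials are finite matrices with entries polynomial in $(a,b)$. Hence $\phi$ takes its minimum on a dense Zariski open set.

Freeness of $\mathbf F[G/T_I]$ over $\mathbf F[y]/(y^\ell)$, with $y$ acting as $y_a$, is an open condition on $a$. It holds at the $i$th coordinate vector if $z_i\notin T_I$. Free terms contribute nothing to the homology. Taking $b=0$ and $a$ general subject to $a_i=0$ for $i>\rho$, we find

$$\phi(a,0)=\dim H_*(\mathcal K(\mathbf h;L\langle Z\rangle/\ell))=2^\rho\mu(H).$$

Now take $(a,b)$ general, and filter $X_b$ by $|I|$. The piece indexed by $I$ is the Koszul complex of $\mathbf F[G/T_I]$ on the elements $1-h_i$ and the elements $1-\sigma_p+b_p$ with $p\in I$. There are three cases.

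- If $I\not\subseteq I_0$, one of these elements is invertible, and the piece is acyclic.
- If $I\subsetneq I_0$, the terms of the piece are free over $\mathbf F[y]/(y^\ell)$.
- If $I=I_0$, then $y_a$ acts as zero.

By Proposition 2.1.1(III), the minimum of $\phi$ is therefore $2^{\rho+|I_0|}[G:HD_{I_0}]$. ◇

The binomial coefficient in the theorem is $\dim H_n(H\cap T,\mathbf F_\ell)$. For cyclic $H$, periodicity gives $\mu(H)=\dim\hat H_n(H,L/\ell)$ for every $n$. This is the sum of the ranks of the finite $\ell$-groups $\hat H_0(H,L)$ and $\hat H_1(H,L)$.

## 4.2 Independent data: the sharp bound

For the rest of §4, the datum is independent and $\ell$ divides every $|T_p|$. By §3.2, the second assumption is no restriction on $U$. By Proposition 3.3.1, $\mu(H)$ now measures the growth of $H_n(H,U/\ell)$.

Let $P$ be the support of $Z$. Put $Q:=S\setminus P$, $r:=|S|$ and $e:=[G:HD_S]$. Let $d_q$ be the rank of $(T_q)_\ell$. Let $E$ be the product of those $(T_q)_\ell$ with $q\in Q$ that have order 2. Thus $E=1$ for odd $\ell$.

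**Theorem 4.2.1** *One has*

$$\mu(H)\geq e\,2^{|P|}\prod_{q\in Q}\left(3-2^{1-d_q}\right),$$

*with equality if and only if $HED_P=HD_S$.*

**Proof** We may assume that $H$ is reduced. Since $L$ is induced from $HD_S$, we may also assume that $G=HD_S$. Put $\bar G:=G/T_P$, and let $B$ be the image of $HD_P$ in $\bar G$. Theorem 4.1.2(I) and Propositions 3.5.1 and 2.1.1 give

$$\mu(H)=2^{|P|}\kappa_B(L^Q/\ell)\geq2^{|P|}\kappa_{\bar G}(L^Q/\ell).\tag{5}$$

Apply Proposition 3.4.2 to a surjection $\mathbf Z^N\to\bar G$. The group $\Gamma_0$ is then free of rank $N$ and maps onto $(T_Q)_\ell$. By the Künneth formula and Proposition 2.1.1(IV),

$$\kappa_{\bar G}(L^Q/\ell)=\sum_{M\subseteq Q}\kappa_{(T_Q)_\ell}(\mathcal N_M/\ell)=\sum_{M\subseteq Q}\prod_{q\in M}\left(2-2^{1-d_q}\right).$$

This proves the inequality. It remains to show that (5) is an equality exactly when $BE=\bar G$.

Suppose that $BE=\bar G$. There is nothing to prove for odd $\ell$, so let $\ell=2$. The odd part of $\bar G$ lies in $B$, so we may pass to the quotient $\bar G_2$. By Proposition 3.4.1 we may assume that $\sigma_q\in E$ for every $q\in Q$. Neither step changes either side of (5).

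Let $|T_q|=2$ and let $x_I$ be one of the generators of $U^Q$. If $q\in I$, then $T_q$ fixes $x_I$. Otherwise

$$s(T_q)x_I=(1-\sigma_q)x_{I\cup q}.$$

Descending induction on $I$ shows that $E$ fixes every $x_I$ modulo 2. So $E$ acts trivially on $U^Q/2$, and Proposition 2.1.1(II) gives equality.

Conversely, suppose that (5) is an equality. By Proposition 2.1.1(II), $\bar G$ acts trivially on the coinvariants $(U^Q/\ell)_B$. By Nakayama's lemma, the prime-to-$\ell$ part of $\bar G$ acts trivially on $(U^Q)_B$, and hence on $\mathbf Q_\ell[\bar G/B]$. Thus $\bar G/B$ is an $\ell$-group.

If $BE\neq\bar G$, choose a nonzero homomorphism $\chi:\bar G\to\mathbf F_\ell$ killing $BE$. Consider the surjective ring homomorphism

$$\lambda:\mathbf F_\ell[\bar G]\to\mathbf F_\ell[x]/(x^2),\qquad g\mapsto1+\chi(g)x.$$

It kills every $s(T_q)$ with $q\in Q$. Indeed, if $\chi$ is nonzero on $T_q$, the sum of its values on $T_q$ is $(|T_q|/\ell)\cdot\ell(\ell-1)/2$. This vanishes modulo $\ell$ unless $|(T_q)_\ell|=2$, and that case is excluded because $\chi$ kills $E$.

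Applying $\lambda$ to the coefficient of $[\emptyset,\emptyset]$ therefore defines a surjection $(U^Q/\ell)_B\to\mathbf F_\ell[x]/(x^2)$. The group $\bar G$ acts nontrivially on the target, which is a contradiction. ◇

## 4.3 Cyclic subgroups

**Theorem 4.3.1** *Let $H$ be cyclic. Suppose that $(T_q)_\ell$ is cyclic for $q\in Q$. For $M\subseteq Q$, let $w_M$ be the least of the orders of $(H\cap T)_\ell$ and the groups $(T_q)_\ell$, $q\in M$.*

*(I) For every $n$, one has $|\hat H_n(H,U)|\geq\prod_{M\subseteq Q}w_M^{\,e2^{|P|-1}}$.*

*(II) If $HD_P=HD_S$, then for every $n$ there is an isomorphism of $G$-modules*

$$\hat H_n(H,U)\cong\bigoplus_{M\subseteq Q}(\mathbf Z/w_M)[G/HD_S]^{2^{|P|-1}}.$$

*(III) If $E=1$, the conclusion of (II) holds only if $HD_P=HD_S$.*

**Proof** As before, we may assume that $H$ is an $\ell$-group and that $G=HD_S$. We claim that, if $N\geq1$ and $\mathbf g=(g_1,\dots,g_N)$ together with $H$ generates $G/T_P$, then

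$$\hat H_n(H,\mathcal K(\mathbf g;L^Q))\cong\bigoplus_{M\subseteq Q}(\mathbf Z/w_M)^{2^{N-1}}.\tag{6}$$

Take $n$ large, and apply Proposition 3.4.2 with $\Gamma=H\times\mathbf Z^N$. Then $\Gamma_0\cong(H\cap T)\times\mathbf Z^N$, and the left side of (6) is the sum over $M$ of the groups $Y_n:=H_n(\Gamma_0,\mathcal N_M)$. For $M=\emptyset$, the Künneth formula gives $Y_n\cong(\mathbf Z/w_\emptyset)^{2^{N-1}}$.

For $M\neq\emptyset$, let $\mathbf Z^M$ act on $\mathcal N_M$ through generators of the groups $(T_q)_\ell$. We compute $H_n(\Gamma_0\times\mathbf Z^M,\mathcal N_M)$ in two ways. By Proposition 2.1.2 it is $(\mathbf Z/w_M)^{2^{N+|M|-1}}$. On the other hand, $\Gamma_0$ maps onto $(T_M)_\ell$, so it has a complement in $\Gamma_0\times\mathbf Z^M$ that acts trivially. The same group is therefore $(Y_n\oplus Y_{n-1})^{2^{|M|-1}}$.

It follows that $Y_n$ and $Y_{n-1}$ are free over $\mathbf Z/w_M$, with ranks adding up to $2^N$. Their orders are equal by Proposition 2.2.2. This proves (6).

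Under the hypothesis of (II), take $\mathbf g=\sigma_P$ and use Proposition 3.5.1. This gives the group structure. The action of $G=HD_P$ is trivial, because $H$, $T_P$ and the $\sigma_p$ with $p\in P$ all act trivially.

For (I), append $c$ elements to $\sigma_P$ so that (6) applies. By Proposition 2.2.2, the order of the group (6) is at most $|\hat H_n(H,U)|^{2^c}$. This is the required bound.

Finally, the conclusion of (II) implies that $\mu(H)=e\,2^r$. So (III) follows from Theorem 4.2.1. ◇

## 4.4 Quotients by a cyclic group

We next allow a cyclic group of relations among the inertia groups. Suppose that every $(T_p)_\ell$ is cyclic, of order $t_p$. Let $H\subseteq T_\ell$ be cyclic of order $w>1$. Let $o_p$ be the order of its projection to $(T_p)_\ell$, so that $P=\{p:o_p=w\}$. Put

$$r':=|\{p\in S:t_p\geq w\}|,\qquad\nu:=\Bigl|\Bigl\{\emptyset\neq M\subseteq S:\max_{q\in M}o_q\leq\min_{q\in M}t_q<w\Bigr\}\Bigr|.\tag{7}$$

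Put $C:=H^\ell$ and $J:=H/C$. Let $V$ be the lattice of the datum induced on $G/C$. In general this datum is not independent.

**Theorem 4.4.1** *Suppose that $|P|\geq2$ and $D_P=D_S$. For every $n$, the module $\hat H_n(J,V)$ is free over $\mathbf F_\ell[G/D_S]$ of rank $2^{r-2}+2^{r'-2}+\nu$.*

**Proof** We may assume that $G=D_S=D_P$. Identify $\mathbf Q_\ell[G/C]$ with $\mathbf Q_\ell[G]^C$ through multiplication by $s(C)$. The generator of $V$ indexed by $I$ becomes the sum of the translates of $x_I$ over $C/(C\cap T_I)$. Thus $s(C)U\subseteq V\subseteq U^C$.

Put $\Delta:=V/s(C)U\subseteq\hat H^0(C,U)$. Directly from the definitions,

$$\hat H^0(J,V)=\operatorname{res}^{-1}(\Delta)/\operatorname{cor}(\Delta),\tag{8}$$

where restriction and corestriction connect $\hat H^0(H,U)$ and $\hat H^0(C,U)$.

The kernel of $L\to X:=\mathcal K(\sigma_P;L^Q)$ has $H$-free terms. So we may compute the Tate cohomology of $H$ and its subgroups with $X$ in place of $U$. Apply Proposition 3.4.2 with $\Gamma=\mathbf Z^P$, and then Proposition 2.1.2. In the derived category of $\mathbf Z_\ell[H]$-modules we obtain $X\cong\bigoplus_{M\subseteq Q}X_M$, where

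$$X_\emptyset=\bigoplus_j\mathbf Z_\ell[j]^{\binom{|P|}{j}},\qquad X_M=\bigoplus_j(\mathbf Z/t_M)[j]^{\binom{|P|-1}{j}}\quad(M\neq\emptyset).$$

Here $t_M:=\min_{q\in M}t_q$. Put $t_\emptyset:=\infty$, and let $Y_M:=H_0(X_M)$.

We now locate $\Delta$. The group $G=D_P$ acts trivially on $\hat H^0(C,X)$. So $\Delta$ is generated by the corestrictions, from $C\cap T_I$ to $C$, of the classes of the $x_I$. These vanish unless $I=S\setminus M$ with $M\subseteq Q$.

For such an $I$, Proposition 3.4.2 shows that $x_I$ gives a $0$-cycle in the summand indexed by $M$, whose class generates $Y_M$. The splitting of that summand takes place over $(T_M)_\ell$, in which $C\cap T_I$ has trivial image. The class of $x_I$ in $\hat H^0(C\cap T_I,X_M)$ therefore comes from $H_0(X_M)$, and lies in the summand with $j=0$. Consequently

$$\Delta=\bigoplus_{M\subseteq Q}c_M\hat H^0(C,Y_M),\qquad c_M:=[C:C\cap T_{S\setminus M}].$$

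Thus (8) splits over the summands $Y_M[j]$. Each contributes a group of order 1 or $\ell$, as follows.

- For odd $j$, it contributes the kernel of $\operatorname{Hom}(H,Y_M)\to\operatorname{Hom}(C,Y_M)$. This is nonzero exactly when $M\neq\emptyset$.
- For even $j>0$, it contributes the kernel of $Y_M/w\to Y_M/(w/\ell)$. This is nonzero exactly when $t_M\geq w$.
- For $j=0$, it contributes $c_MY_M/\ell c_MY_M$. This is nonzero exactly when $c_M<t_M$, that is, when $o_q\leq t_M$ for all $q\in M$.

There are $2^{r'-|P|}$ sets $M$ with $t_M\geq w$, and each contributes dimension $2^{|P|-1}$. Every other $M$ contributes $2^{|P|-2}$, and one more if it is counted by $\nu$. The total is $2^{r-2}+2^{r'-2}+\nu$. Since $V$ spans a regular representation, its Herbrand quotient is 1. So the dimension is the same in every degree.

It remains to see that $G$ acts trivially. The functor $\operatorname{Hom}_{\mathbf Z_\ell}(U,-)$ is exact and preserves $H$-free modules. Hence $\hat H^0(H,\operatorname{End}U)=\hat H^0(H,\operatorname{Hom}(U,X))$. On this group $G$, acting through the second variable, acts trivially. For $g\in G$ we can therefore write $g-1=\sum_{h\in H}h\varphi h^{-1}$ with $\varphi\in\operatorname{End}U$.

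The map $\psi:=s(C)\varphi$ preserves $V$, and $g-1=\sum_{j\in J}j\psi j^{-1}$ on $V$. Such a map kills the Tate homology of $J$. ◇

# 5 Ray class fields

## 5.1 The rational field and function fields

Return to the setting of the introduction. By [1, §5.1], $U(f)$ is isomorphic to $U'(f)$. The latter is generated over $\mathbf Z[G_f]$ by the elements

$$s(\ker(G_f\to G_g))\prod_{p\mid g}(1-\sigma_p\pi_p)\qquad(g\mid f).$$

Each of these is a multiple of some $x_I$, and every $x_I$ occurs among them. Hence $U(f)\otimes\mathbf Z_\ell\cong U$.

The kernel of $G_f\to G_1$ is $(A/f)^\times$ by [1, §3.4]. By the Chinese remainder theorem it is the direct product of the inertia groups. So the datum is independent for every $\ell$, and Theorems 4.2.1 and 4.3.1 give (2) and (3), together with the criteria for equality.

To recover (1), let $k$ be a function field and let $H=G_\infty$. By [1, Proposition 3.5.1], $H\cap(A/f)^\times=A^\times$. This group has order $w$ and injects into each $T_p$. For $\ell\nmid w$ the homology has no $\ell$-part. For $\ell\mid w$ we have $Q=\emptyset$, and Theorem 4.3.1(II) is the $\ell$-part of (1). In comparing with the statement in [1], the image of $G_\infty$ must be included in the group called $H_f$ there, as it is in the proof given there.

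**Remark** Let $k=\mathbf Q$ and $f=7\cdot19$, and let $H\subset T_{19}$ have order 9. Since 19 is a primitive root modulo 7, the group $H$ is saturated. Hence $\hat H_n(H,U(f))\cong\mathbf Z/9\oplus\mathbf Z/3$ for every $n$.

Without saturation the homology can contain a whole distribution of lower level. If $|H|=\ell$ and $\sigma_p\in T_P$ for all $p\in P$, Proposition 3.5.1 gives $\hat H_n(H,U)\cong(U^Q/\ell)^{2^{|P|-1}}$.

## 5.2 Arbitrary number fields

Let $k$ be a number field with a real place and with unit rank $u$. Let $f$ be an ideal prime to 2, and let $S$ be its set of prime divisors, with $|S|=r$. Take $\ell=2$ and the datum of the narrow ray class group $G_f$. Then $T$ is the quotient of $(\mathcal O_k/f)^\times$ by the totally positive units.

**Proposition 5.2.1** *For every subgroup $J\subseteq T$ of order 2 and every $n$, one has $\dim\hat H_n(J,L)\geq2^{r-u-1}$.*

**Proof** The group $T_2$ has rank at least $r-u$, and each $(T_p)_2$ is cyclic. So $|I_0|\geq r-u$ in Theorem 4.1.2, and $\mu(J)\geq2^{r-u}$. The terms of $L$ with a given $I\neq\emptyset$ cancel in the Herbrand quotient, which is therefore 1. Hence $\dim\hat H_n(J,L)=\mu(J)/2$. ◇

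## 5.3 Real quadratic fields

Keep the notation of §5.2. Let $k$ be real quadratic, with a fundamental unit $\epsilon$ of norm $-1$. Let $J\subseteq G_f$ be generated by complex conjugation at the real place where $\epsilon<0$. Changing the sign of $\epsilon$ gives the other place.

For $p\mid f$, let $t_p$ be the 2-part of $Np-1$, and let $o_p$ be the 2-part of the order of $\epsilon$ modulo $p$. Put $w:=\max o_p$ and $P:=\{p:o_p=w\}$. Define $r'$ and $\nu$ by (7). Let $U'(f)$ be the $\mathbf Z[G_f]$-module generated by the $x_I$.

**Theorem 5.3.1** *(I) Suppose that $w>1$, $|P|\geq2$ and $D_P=D_S$. For every $n$, the module $\hat H_n(J,U'(f))$ is free over $\mathbf F_2[G_f/D_S]$ of rank*

$$2^{r-2}+2^{r'-2}+\nu.$$

*(II) If $k$ has odd discriminant, every ideal $f_0$ prime to 2 divides an ideal $f$ that satisfies these hypotheses and has $D_P=G_f$.*

**Proof** (I) The totally positive units are the powers of $\epsilon^2$. So $T=(\mathcal O_k/f)^\times/\langle\epsilon^2\rangle$, and $J$ is generated by the class of $\epsilon$.

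Let $\tilde T$ be the quotient of $(\mathcal O_k/f)^\times$ by the odd part of the image of $\langle\epsilon\rangle$. Let $H\subseteq\tilde T$ be generated by $\epsilon$. Then $|H|=w$ and $T=\tilde T/H^2$. Since $\operatorname{Ext}^1_{\mathbf Z}(G_f/T,-)$ is right exact, there is a finite abelian group $\tilde G\supseteq\tilde T$ with $\tilde G/H^2=G_f$, compatibly with $\tilde T\to T$.

The local factors of $(\mathcal O_k/f)^\times$ and arbitrary lifts of the $\sigma_p$ define an independent datum on $\tilde G$. It induces the given datum on $G_f$. By hypothesis $\tilde D_S=\tilde D_PH^2$. So $\tilde D_S/\tilde D_P$ is a 2-group generated by squares, and hence is trivial. Theorem 4.4.1 now applies.

(II) Choose $a\geq2$ with $2^a>t_q$ for all $q\mid f_0$. Put $F:=k(\zeta_{2^{a+1}},\sqrt\epsilon)$. Since 2 is unramified in $k$ and $\epsilon$ has mixed signs, $\operatorname{Gal}(F/k)=(\mathbf Z/2^{a+1})^\times\times\mathbf Z/2$.

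The quadratic subextensions of $F$ are the fields $k(\sqrt x)$, where $x$ is a nonempty product of distinct members of $\{-1,2,\epsilon\}$. Those involving 2 ramify above 2. The others ramify at a real place. They must then also ramify at a finite prime, because the narrow and ordinary class groups of $k$ coincide. That prime lies above 2. Hence $F$ is linearly disjoint from the narrow ray class field modulo $f_0$.

By Chebotarev's theorem, each class of $G_{f_0}$ contains infinitely many primes $p$ such that $Np\equiv1+2^a\bmod 2^{a+1}$ and $\epsilon$ is not a square modulo $p$. These primes have $o_p=t_p=2^a$. Multiply $f_0$ by at least two of them, chosen so that their classes generate $G_{f_0}$. The new primes form the set $P$. Since $G_f/T_P=G_{f_0}$, we have $D_P=G_f$. ◇

At the levels of Theorem 5.3.1, the group $T_2$ has rank $r$, because $H^2$ consists of squares. So Theorem 4.1.2 gives $\dim\hat H_n(J,L)\geq2^{r-1}$, as in §5.2.

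The lattice has Yin's rank $2^{r-1}$ when $r'=r$, but it can fall below it. At the levels constructed in (II) we have $r'=|P|$ and $\nu<2^{|Q|}$. The dimension of $\hat H_n(J,U'(f))$ is then strictly less than $2^{r-1}$ as soon as $f_0\neq1$ and $|P|\geq3$. Its ratio to $2^{r-1}$ tends to $1/2$ as $|P|$ and $|Q|$ grow.

For an example, take

$$k=\mathbf Q(\sqrt5),\qquad\epsilon=\frac{1+\sqrt5}{2},\qquad f=(\sqrt5)(13)(17)(4-\sqrt5).$$

The first three primes have $o_p=4$, since $\epsilon\equiv3\bmod\sqrt5$, $\epsilon^{14}\equiv-1\bmod13$ and $\epsilon^{18}\equiv-1\bmod17$. The last prime $q$ has norm 11, and $\epsilon\equiv8$ has order 10 modulo $q$. The group $G_q$ has order 2 and is generated by the class of $(13)$.

Thus $D_P=G_f$, $r=4$, $r'=3$ and $\nu=1$. Therefore $\hat H_n(J,U'(f))\cong(\mathbf Z/2)^7$ for every $n$, whereas $2^{r-1}=8$. In particular, Theorem 4.1.2(II) becomes false if $L$ is replaced by $U$.
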